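# Exact step-size conditions and boundary limit sets for regularized learning in games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mertikopoulos, Hsieh and Cevher showed that sets with an energy function attract regularized Robbins–Monro processes, provided that the step-weighted bias and variance of the players' feedback are summable. We determine exactly when this conclusion holds. For arbitrary step-size, bias and noise sequences, and noise with $q>1$ moments, we give a criterion that is necessary and sufficient. Under the same criterion we prove a limit set theorem that needs neither coercivity of the game nor steepness of the regularizer. We also show that, under a stronger condition on the parameters, play converges almost surely to a single Nash equilibrium in every finite potential game. This covers degenerate games, bandit feedback, and Euclidean, entropic and Tsallis regularizers.

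## 1. Introduction

In regularized learning, each player keeps a running sum of payoff gradient estimates and maps it to an action. The estimates may be noisy and biased. When they are built from realized payoffs, lowering the bias also raises the noise. This leads to a basic question:

> *How much bias and noise can learning tolerate before it loses the stable outcomes of its mean dynamics?*

Mertikopoulos, Hsieh and Cevher [16] gave a sufficient condition that applies to many algorithms at once. Suppose that the step-size, bias and noise are of order $n^{-\ell_\gamma}$, $n^{-\ell_b}$ and $n^{\ell_\sigma}$. Their main result [16, Theorem 3] says that a set with an energy function is stochastically attracting if the noise has $q\ge2$ moments and
$$\ell_\gamma+\ell_b>1,\qquad \ell_\gamma-\ell_\sigma>1/2. \tag{1.1}$$
They also describe the limit sets of learning in "subcoercive" games, where play stays away from the boundary of the action space.

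Weaker conditions are known in special settings. Sets from which deviations are penalized to first order can attract even with a constant step-size [6, 15, 16]. For unconstrained, unbiased stochastic approximation with a quadratic-type Lyapunov function, Nguyen et al. [18] prove convergence for nonincreasing steps with $\sum_n\gamma_n^q<\infty$, and show that this is tight for power laws; see [13] for the scalar i.i.d. case. Necessary and sufficient conditions on the *realized* errors are classical [12, 24]. These results do not identify which bias and noise bounds can be tolerated in the setting of [16].

**Our contributions.**

1. **An exact criterion for attraction.** We define *admissible* parameter sequences and prove the conclusions of [16, Theorem 3] for all of them (Theorem 2). For $q<\infty$, every other choice has a counterexample (Theorem 3). For power laws, admissibility replaces (1.1) by
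$$\ell_b>0,\qquad \ell_\gamma>\max\{2\ell_\sigma,\ \ell_\sigma+1/q\},\qquad q>1. \tag{1.2}$$

2. **Limit sets without subcoercivity.** For every game and regularizer, the limit set of a bounded sequence of play is the projection of an internally chain transitive set of an extended flow (Theorem 1). On a polytope, this flow consists of the mean dynamics of the game restricted to each face.

3. **Equilibrium convergence in potential games.** We prove almost sure convergence to a single Nash equilibrium in generic finite potential games, for every regularizer (Theorem 4). For a broad class of regularizers and a smaller range of parameters, we prove it in all finite potential games (Theorem 5).

**Paper outline.** Sections 2 and 3 set up the model. Sections 4, 5 and 6 treat limit sets, attracting sets and potential games. Each of the three states its results first and ends with the proofs.

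## 2. Preliminaries

**Notation.** We identify $\mathbb R^d$ with its dual and use the Euclidean norm; other norms only change constants. The letters $C,c$ denote positive constants that may change between lines.

### 2.1. Games and solution concepts

Each of finitely many players chooses an action $x_i$ in a closed convex set $\mathcal X_i$ and receives $u_i(x)$, where $x\in\mathcal X=\prod_i\mathcal X_i\subseteq\mathbb R^d$. As in [16], the field $v=(\nabla_{x_i}u_i)_i$ is bounded by $G$ and is $L$-Lipschitz.

A profile $x^*$ is *critical* if $\langle v(x^*),x-x^*\rangle\le0$ for all $x\in\mathcal X$. In the mixed extension of a finite game, the critical points are the Nash equilibria. A profile $x^*$ is *variationally stable* if $\langle v(x),x-x^*\rangle<0$ for all nearby $x\ne x^*$, and *globally* so if this holds for all $x\neq x^*$. The game is *strictly monotone* if $\langle v(x')-v(x),x'-x\rangle<0$ whenever $x'\ne x$.

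### 2.2. Regularizers and mirror maps

A regularizer $h=\sum_i h_i$ is a continuous, $K$-strongly convex function on $\mathcal X$. Put $h^*(y)=\max_{x\in\mathcal X}\{\langle y,x\rangle-h(x)\}$, and let $Q(y)$ be the maximizer. It is standard [17] that $Q=\nabla h^*$ and
$$\langle y,x-Q(y)\rangle\le h(x)-h(Q(y))\qquad\text{for all }x\in\mathcal X, \tag{2.1}$$
$$\langle y'-y,Q(y')-Q(y)\rangle\ge K\|Q(y')-Q(y)\|^2. \tag{2.2}$$
In particular, $Q$ is $(1/K)$-Lipschitz. The Fenchel coupling $F_p(y)=h(p)+h^*(y)-\langle y,p\rangle$ satisfies $\nabla F_p=Q-p$ and $F_p(y)\ge\frac K2\|Q(y)-p\|^2$.

## 3. The learning framework

### 3.1. Processes and schedules

Starting from a given $Y_1$, the regularized Robbins–Monro process of [16] is
$$Y_{n+1}=Y_n+\gamma_n\,[v(X_n)+U_n+b_n],\qquad X_n=Q(Y_n). \tag{RRM}$$
Here $b_n$ is $\mathcal F_n$-measurable and $U_n$ is $\mathcal F_{n+1}$-measurable for some filtration $(\mathcal F_n)$. For some $q\in(1,\infty]$, we assume
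$$\|b_n\|\le B_n,\qquad \mathbb E[U_n\mid\mathcal F_n]=0,\qquad \mathbb E[\|U_n\|^q\mid\mathcal F_n]\le\sigma_n^q. \tag{3.1}$$
If $q=\infty$, the last condition means $\|U_n\|\le\sigma_n$.

The *schedule* $(\gamma_n,B_n,\sigma_n)$ is deterministic, with $\gamma_n>0$ and $\sum_n\gamma_n=\infty$. No monotonicity is assumed. Running (RRM) *at scale* $\lambda\in(0,1]$ means using the steps $\lambda\gamma_n$ with the same bounds (3.1).

Let $\tau_n=\sum_{m<n}\gamma_m$. Group the indices into *windows* $I_k=\{n:k\le\tau_n<k+1\}$, and set
$$\beta_k=\sum_{n\in I_k}\gamma_nB_n,\qquad V_k=\sum_{n\in I_k}\gamma_n^2\sigma_n^2.$$

**Definition 1.** A schedule is *admissible* if:

- **(A1)** $\gamma_n\to0$.
- **(A2)** $\beta_k\to0$.
- **(A3)** $\sum_n(\gamma_n\sigma_n)^q<\infty$. This is omitted if $q=\infty$.
- **(A4)** $\sum_k\exp(-c/V_k)<\infty$ for every $c>0$, where $\exp(-c/0)=0$.

Condition (A3) excludes single large errors, and (A4) excludes large accumulations of small ones. The series in (A4) has the form of Prokhorov's criterion for the strong law of large numbers [20].

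**Example 3.1 (Power laws).** Let $\gamma_n\propto n^{-\ell_\gamma}$, $B_n\propto n^{-\ell_b}$ and $\sigma_n\propto n^{\ell_\sigma}$, with $\ell_\gamma\in(0,1]$ and $\ell_\sigma\ge0$. Then $\sum_{n\in I_k}\gamma_n\to1$, and $n\ge ck$ on $I_k$. So (A2) means $\ell_b>0$, and (A3) means $\ell_\gamma>\ell_\sigma+1/q$. If $\ell_\gamma>2\ell_\sigma$, then $V_k=O(k^{2\ell_\sigma-\ell_\gamma})$. Otherwise $\liminf V_k>0$. Hence admissibility is equivalent to (1.2).

**Remark 1.** Suppose that $2<q<\infty$ and $\mathbb E[\|U_n\|^2\mid\mathcal F_n]\le\nu_n^2$ for deterministic $\nu_n$. Our positive results then hold with $\nu_n$ in place of $\sigma_n$ in $V_k$. Indeed, their proofs use $V_k$ only as a bound on conditional variances.

### 3.2. Specific algorithms

We use the algorithms of [16] and the error bounds in [16, Proposition 3]. Payoff-based methods have a sampling parameter $\delta_n\propto n^{-\ell_\delta}$. The last column gives a range in which Theorems 1, 2 and 4 apply.

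| Method | $B_n$ | $\sigma_n$ | Range in [16] | Range here |
|---|---|---|---|---|
| Gradient ascent, extra-gradient | $O(\gamma_n)$ | $O(1)$ | $\ell_\gamma>1/2$ | $\ell_\gamma>1/q$ |
| Optimistic gradient, Hedge ($q=\infty$) | $O(\gamma_n)$ | $O(1)$ | $\ell_\gamma>1/2$ | $\ell_\gamma>0$ |
| SPSA ($q=\infty$) | $O(\delta_n)$ | $O(1/\delta_n)$ | $1-\ell_\gamma<\ell_\delta<\ell_\gamma-\frac12$ | $0<2\ell_\delta<\ell_\gamma$ |
| EXP3 | $O(\delta_n)$ | $O(1/\delta_n)$ | $1-\ell_\gamma<\ell_\delta<\ell_\gamma-\frac12$ | $0<\ell_\delta<\ell_\gamma$ |

In the last row, each action is sampled with probability at least $c\delta_n$. The importance-weighted estimator therefore has norm $O(1/\delta_n)$ and second moment $O(1/\delta_n)$, and Remark 1 applies with $q$ large. These bounds hold for any mirror map.

## 4. Stochastic approximation and limit sets

### 4.1. Mean dynamics and stochastic approximation

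Let $\psi$ be the flow on $\mathbb R^d$ of the mean dynamics
$$\dot y=v(Q(y)). \tag{MD}$$
Let $Y(t)$ be the piecewise affine path with $Y(\tau_n)=Y_n$. Write $e_n=U_n+b_n$, and define
$$\Delta_k=\max_{n\in I_k}\gamma_n+\max_{m\in I_k}\Big\|\sum_{n\in I_k,\ n\le m}\gamma_ne_n\Big\|,$$
with $\Delta_k=0$ for an empty window. Let $\Delta(t,T)$ be the largest $\Delta_k$ among the windows containing an index $n$ for which $[\tau_n,\tau_{n+1})$ meets $[t,t+T]$. If $\Delta_k\to0$, then $\Delta(t,T)\to0$ as $t\to\infty$. At scale $\lambda$, all these objects are computed from the steps $\lambda\gamma_n$.

**Proposition 1.** *For an admissible schedule, $\Delta_k\to0$ almost surely at every scale. Moreover, for each $\varepsilon>0$ there are $\lambda_0,C,c>0$, depending only on $\varepsilon,d,q$ and the schedule, such that for $\lambda\le\lambda_0$,*
$$\mathbb P\big(\sup\nolimits_k\Delta_k>\varepsilon\big)\le\begin{cases}C\lambda^q&\text{if }q<\infty,\\ Ce^{-c/\lambda}&\text{if }q=\infty.\end{cases}$$

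**Lemma 1.** *For each $T>0$ there is a constant $C_T$, depending only on $T$, $G$ and $L/K$, such that*
$$\sup_{0\le s\le T}\|Y(t+s)-\psi_s(Y(t))\|\le C_T\,\Delta(t,T).$$
*Moreover, if $\Delta_k\to0$ and $X_n\to x^*$, then $x^*$ is critical.*

### 4.2. Extending the dynamics to the boundary

Two obstacles to a general limit set theorem are identified in [16]. The sequence $Y_n$ may diverge, and (MD) need not induce a flow on $\mathcal X$. We avoid both by taking as the state the translated mirror map
$$Q_y=Q(y+\cdot\,).$$
This is the classical hull construction for nonautonomous equations [22], applied to translations of the dual variable.

On the $(1/K)$-Lipschitz maps $\mathbb R^d\to\mathcal X$, locally uniform convergence is metrized by
$$\mathrm d(P,P')=\sup_z\frac{\|P(z)-P'(z)\|}{1+\|z\|^2}.$$
Let $\mathcal M$ be the closure of $\{Q_y:y\in\mathbb R^d\}$, and put $\pi(P)=P(0)$. For $P\in\mathcal M$, let $\zeta_P$ solve $\dot\zeta=v(P(\zeta))$ with $\zeta(0)=0$. Define
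$$\Psi_t(P)=P(\zeta_P(t)+\cdot\,).$$
A nonempty compact invariant set is *internally chain transitive* (ICT) if the flow restricted to it has no proper attractor. Such a set is connected.

**Theorem 1.** *The map $\Psi$ is a continuous flow on $\mathcal M$, and $\Psi_t(Q_y)=Q_{\psi_t(y)}$. If the schedule is admissible, then, almost surely on the event $\{\sup_n\|X_n\|<\infty\}$, the set of limit points of $X_n$ equals $\pi(\mathcal L)$ for an ICT set $\mathcal L$ of $\Psi$.*

For compact $\mathcal X$, the boundedness condition is automatic. On polytopes we can also describe $\Psi$ explicitly. For a nonempty face $Z$ of $\mathcal X$, possibly $\mathcal X$ itself, let $Q^Z$ be the mirror map of $h|_Z$.

**Proposition 2.** *If $\mathcal X$ is a polytope, then*
$$\mathcal M=\{Q^Z(y+\cdot\,):Z\text{ a nonempty face of }\mathcal X,\ y\in\mathbb R^d\}.$$
*Hence the curves $t\mapsto\pi(\Psi_tP)$ are exactly the curves $Q^Z(y(t))$ with $\dot y=v(Q^Z(y))$.*

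For Euclidean projection onto $[0,1]$, for example, $\mathcal M$ is the extended line $[-\infty,\infty]$. The stratification by faces resembles that of toric and horofunction compactifications [11].

### 4.3. Technical proofs

**Proof of Proposition 1.** Here $\tau_n,I_k,\beta_k,V_k$ refer to scale $1$, and $J_j=\{n:j\le\lambda\tau_n<j+1\}$ are the windows at scale $\lambda$. Write $k\sim j$ if $I_k$ meets $J_j$. Each $j$ is related to at most $3/\lambda$ values of $k$, all larger than $j/\lambda-1$. Each $k$ is related to at most two values of $j$.

Let $N_j$ be the largest norm of a partial sum of $\lambda\gamma_nU_n$ over $J_j$. Then
$$\Delta_j\le\lambda\max_{n\in J_j}\gamma_n+\lambda\sum_{k\sim j}\beta_k+N_j.$$
By (A1) and (A2), the first two terms vanish as $j\to\infty$. For every $a>0$ we also have
$$\lambda\sum_{k\sim j}\beta_k\le3a+\lambda\sum_k(\beta_k-a)_+,$$
and the last sum is finite. So, for small $\lambda$, the first two terms add up to at most $\varepsilon/2$ for all $j$.

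The variance parameter of $J_j$ is at most $\lambda^2\sum_{k\sim j}V_k\le3\lambda\max_{k\sim j}V_k$. The maximal inequality of Lemma A.1 therefore gives
$$\sum_j\mathbb P(N_j>\varepsilon/2)\le C\lambda^q\sum_n(\gamma_n\sigma_n)^q+C\sum_k\exp\Big(-\frac{c}{\lambda V_k}\Big),$$
without the first term if $q=\infty$.

By (A4), $V^*=1+\sup_kV_k$ is finite. Since $1/(\lambda V_k)\ge1/(2\lambda V^*)+1/(2V_k)$, condition (A4) bounds the last series by $Ce^{-c/\lambda}$. This proves the probability estimate. The sum is finite for every $\lambda\in(0,1]$ and $\varepsilon>0$, so $N_j\to0$ almost surely by Borel–Cantelli. ∎

**Proof of Lemma 1.** This is the usual Gronwall estimate [4]. Put $\Delta=\Delta(t,T)$. Let $\bar Y$ and $\bar e$ equal $Y_n$ and $e_n$ on $[\tau_n,\tau_{n+1})$, so that $\dot Y=v(Q(\bar Y))+\bar e$.

Within each relevant window, any sum of consecutive terms $\gamma_ne_n$ has norm at most $2\Delta$. The interval $[t,t+s]$ consists of complete steps from at most $T+2$ windows, and at most two partial steps. Hence
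$$\Big\|\int_t^{t+s}\bar e\Big\|\le(2T+8)\Delta. \tag{4.1}$$
Also $\|Y-\bar Y\|\le(G+2)\Delta$ on $[t,t+T]$. Gronwall's lemma gives the first claim with
$$C_T=[2T+8+(G+2)TL/K]\,e^{TL/K}.$$

If $\Delta_k\to0$ and $X_n\to x^*$, then (4.1) gives $Y(t+s)-Y(t)\to s\,v(x^*)$ uniformly in $s\in[0,1]$. Thus $Y_n/\tau_n\to v(x^*)$. Take $y=Y_n$ in (2.1), divide by $\tau_n$, and let $n\to\infty$. ∎

**Proof of Theorem 1.** The set $\mathcal M$ is invariant under translations of the argument. Each $v\circ P$ is bounded and Lipschitz, so $\zeta_P$ is unique and defined on $\mathbb R$. Uniqueness gives $\zeta_P(t+s)=\zeta_P(t)+\zeta_{\Psi_tP}(s)$, which is the flow property. It also gives $\Psi_t(Q_y)=Q_{\psi_t(y)}$.

If $P_j\to P$, then Gronwall's lemma and the bound $\|\zeta_{P_j}(t)\|\le G|t|$ show that $\zeta_{P_j}\to\zeta_P$ uniformly on bounded intervals. Hence $\Psi$ is jointly continuous.

Since $\mathrm d(Q_y,Q_{y'})\le\|y-y'\|/K$, Proposition 1 and Lemma 1 give, almost surely,
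$$\lim_{t\to\infty}\ \sup_{0\le s\le T}\mathrm d\big(Q_{Y(t+s)},\Psi_s(Q_{Y(t)})\big)=0\qquad\text{for all }T>0.$$
That is, $t\mapsto Q_{Y(t)}$ is an asymptotic pseudotrajectory of $\Psi$. Also $\|Y_{n+1}-Y_n\|\to0$, so $Q(Y(t))$ and $X_n$ have the same limit points, and one is bounded if the other is.

If they are bounded, the pseudotrajectory is precompact by Arzelà–Ascoli. The limit set $\mathcal L$ of a precompact asymptotic pseudotrajectory of a flow on a metric space is ICT ([5]; [4, Theorem 5.7]). By precompactness and continuity of $\pi$, the limit set of $X_n$ is $\pi(\mathcal L)$. ∎

**Proof of Proposition 2.** Suppose that $Q_{y_k}\to P$. The functions
$$g_k(x)=\max_{x'\in\mathcal X}\langle y_k,x'\rangle-\langle y_k,x\rangle$$
are affine and nonnegative on $\mathcal X$. Pass to a subsequence along which they converge in $[0,\infty]$ at each vertex $p_a$. They then converge pointwise on $\mathcal X$ to a function $g$. For every convex combination, $g(\sum_a\mu_ap_a)=\sum_a\mu_ag(p_a)$, with $0\cdot\infty=0$.

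Each $g_k$ vanishes at some vertex, so $g$ does too. Thus $Z=\{g<\infty\}$ is a nonempty face. On $Z$, the function $g$ is affine, say $g=\mathrm{const}-\langle y,\cdot\rangle$.

Fix $z$. The point $x_k=Q(y_k+z)$ minimizes $g_k+h-\langle z,\cdot\rangle$, and $x_k\to P(z)$. Along a subsequence on which barycentric coordinates of $x_k$ converge, we have $\liminf g_k(x_k)\ge g(P(z))$. Hence $P(z)$ minimizes $g+h-\langle z,\cdot\rangle$, which means that $P(z)=Q^Z(y+z)$.

Conversely, given $Z$ and $y$, choose $w$ with $Z=\arg\max_{\mathcal X}\langle w,\cdot\rangle$, and take $y_k=y+kw$. The same argument identifies every limit point of $Q_{y_k}$ as $Q^Z(y+\cdot\,)$. ∎

## 5. Exact conditions for stochastic attraction

### 5.1. Attracting sets and energy functions

Let $\mathcal S\subseteq\mathcal X$ be nonempty and closed, and put $\rho_{\mathcal S}(y)=\operatorname{dist}(Q(y),\mathcal S)$. Following [16], a *local energy function* for $\mathcal S$ is a Lipschitz function $E:\mathbb R^d\to[0,\infty)$ with Lipschitz gradient such that:

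1. Along any sequence, $E(y_k)\to0$ if and only if $\rho_{\mathcal S}(y_k)\to0$.
2. For some $E_+>0$ and all $a\in(0,E_+)$, we have $\sup\{\dot E(y):a<E(y)<E_+\}<0$, where $\dot E=\langle\nabla E,v\circ Q\rangle$.

We call $E$ *global* if one can take $E_+=\infty$, and *semi-global* if one can take every finite $E_+$. For local results we need only the following property.

**Definition 2.** The set $\mathcal S$ is *uniformly attracting* if, for some $r>0$,
$$\lim_{t\to\infty}\ \sup\{\rho_{\mathcal S}(\psi_t(y)):\rho_{\mathcal S}(y)\le r\}=0.$$

### 5.2. Main results and consequences

**Theorem 2.** *Suppose that the schedule is admissible.*

*(a) Let $\mathcal S$ be uniformly attracting; this holds whenever $\mathcal S$ has a local energy function. Then there are a neighborhood $\mathcal U$ of $\mathcal S$ and constants $\lambda_0,C,c>0$ such that, if $X_1\in\mathcal U$ and $\lambda\le\lambda_0$,*
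$$\mathbb P(X_n\to\mathcal S)\ge\begin{cases}1-C\lambda^q&\text{if }q<\infty,\\ 1-Ce^{-c/\lambda}&\text{if }q=\infty.\end{cases}$$
*At every scale and from every initialization, $X_n\to\mathcal S$ almost surely on the event that $X_n\in\mathcal U$ infinitely often.*

*(b) If $\mathcal S$ has a global energy function, then $X_n\to\mathcal S$ almost surely, at every scale and from every initialization. If it has a semi-global energy function $E$, then almost surely either $X_n\to\mathcal S$ or $E(Y_n)\to\infty$.*

**Theorem 3.** *Let $1<q<\infty$, and suppose that the schedule is not admissible. Then there are an unconstrained game with $Q=\mathrm{id}$, a compact set $\mathcal S$ with a local energy function, and errors satisfying (3.1), such that*
$$\mathbb P(X_n\to\mathcal S)=0$$
*at every scale and from every initialization. If (A1) holds, the game can be taken strictly monotone, with $\mathcal S$ its equilibrium and the energy function global.*

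For $q\ge2$, $\ell_\gamma\le1$ and $\ell_\sigma\geq0$, condition (1.1) implies (1.2). So Theorem 2 contains [16, Theorem 3]. This remains true if "global" in [16] is read as semi-global: under (1.1), the Robbins–Siegmund theorem makes $E(Y_n)$ converge, which excludes the second alternative in (b).

Theorem 2 also improves the dependence on the confidence level when $q>2$. For failure probability $\eta$, the scale required in [16] is of order $\sqrt\eta$. Here it is of order $\eta^{1/q}$, or $1/\log(1/\eta)$ for $q=\infty$.

**Corollary 1.** *Let the schedule be admissible, and let $x^*$ be variationally stable.*

*(a) Suppose that $\mathcal X$ is compact and that $F_{x^*}(y_k)\to0$ whenever $Q(y_k)\to x^*$, as assumed in [16]. Then Theorem 2(a) applies to $\{x^*\}$. If $x^*$ is globally variationally stable, then $X_n\to x^*$ almost surely.*

*(b) Suppose that $\mathcal X=\mathbb R^d$ and $Q=\mathrm{id}$. Then Theorem 2(a) applies to $\{x^*\}$. If the game is strictly monotone, then $X_n\to x^*$ almost surely.*

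For constant $\sigma_n$, zero bias and nonincreasing steps, (A3) gives $\gamma_n=O(n^{-1/q})$ and hence implies the other three conditions. This is the step-size condition of [18], which also treats unbounded fields and multiplicative noise that we do not cover. When the noise grows, as it does with payoff-based feedback, (A3) is no longer enough. By Theorem 3, convergence can fail throughout the range $\ell_\sigma+1/q<\ell_\gamma\le2\ell_\sigma$.

### 5.3. Technical proofs

The proof in [16] sums errors over the whole run. We instead let the flow absorb them on successive intervals of fixed length. This is Benaïm's argument for compact attractors [4, Sections 6–7], with a Lipschitz function taking the place of compactness.

**Lemma 2.** *Let $\rho:\mathbb R^d\to[0,\infty)$ be Lipschitz and let $r>0$. Suppose that*
$$\omega(T):=\sup\{\rho(\psi_s(y)):\rho(y)\le r,\ s\ge T\}\to0\qquad\text{as }T\to\infty.$$
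*Then there are $T_0,\varepsilon_0>0$, independent of the schedule, with the following property. If $\Delta_k\to0$, $\rho(Y(t_0))\le r$, and $\Delta(t,T_0)\le\varepsilon_0$ for all $t\ge t_0$, then $\rho(Y(t))\to0$.*

**Proof.** Let $H>0$ be a Lipschitz constant of $\rho$. Choose $T_0$ with $\omega(T_0)\le r/2$, and set $\varepsilon_0=r/(2HC_{T_0})$. By Lemma 1 and induction, $\rho(Y(t_j))\le r$ at all times $t_j=t_0+jT_0$.

Fix $T>0$. For large $t$, choose $j$ with $T\le t-t_j<T+T_0$. Then
$$\rho(Y(t))\le\omega(T)+HC_{T+T_0}\,\Delta(t_j,T+T_0).$$
Let $t\to\infty$, and then let $T\to\infty$. ∎

**Proof of Theorem 2.** Let $E$ be a local energy function, and take $0<a<r<E_+$. The sets $\{E\le a\}$ and $\{E\le r\}$ are forward invariant. Between them, $\dot E\le-c_a$ for some $c_a>0$. Hence $E(\psi_t(y))\le a$ whenever $E(y)\le r$ and $t\ge r/c_a$. So Lemma 2 applies to $\rho=E$ for every $r<E_+$. By the first property of energy functions, $\mathcal S$ is uniformly attracting.

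(a) Apply Lemma 2 to $\rho_{\mathcal S}$, with $r$ as in Definition 2. Take $\mathcal U=\{x\in\mathcal X:\operatorname{dist}(x,\mathcal S)\le r\}$. The probability bound follows by taking $t_0=0$ and using Proposition 1 with $\varepsilon=\varepsilon_0$. For the last claim, take $t_0$ to be the time of a sufficiently late visit to $\mathcal U$.

(b) Work on the event $\{\Delta_k\to0\}$. If $E$ is semi-global and $\liminf_tE(Y(t))<\infty$, apply Lemma 2 with $\rho=E$, a large $r$ and a late $t_0$. This gives $E(Y(t))\to0$, and so $X_n\to\mathcal S$.

If $E$ is global, then $E(\psi_1(y))\le\max\{E(y)-c,1\}$ for some $c>0$. By Lemma 1,
$$E(Y(t+1))\le\max\{E(Y(t))-c/2,\ 2\}$$
for all large $t$. Thus $\liminf_tE(Y(t))\le2$, and the previous case applies. ∎

**Proof of Theorem 3.** *Suppose that (A1) fails.* Take two players with $\mathcal X_i=\mathbb R$. Let $v$ be smooth and compactly supported, with
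$$v(x)=(1-\|x\|^2)x+(-x_2,x_1)\qquad\text{for }\|x\|\le2.$$
This field comes from the Lipschitz, smooth payoffs $u_i(x)=\int_0^{x_i}v_i(s;x_{-i})\,ds$.

Let $\mathcal S$ be the unit circle. Put $E(y)=\varphi((\|y\|^2-1)^2)$, where $\varphi$ is smooth and nondecreasing, equals the identity on $[0,1/4]$, and is constant on $[1/2,\infty)$. Then $\dot E\le-2E$ on $\{E<1/4\}$, so $E$ is a local energy function.

Take $U_n=b_n=0$. If $\|X_n\|\to1$, then
$$\frac{\|X_{n+1}\|^2}{\|X_n\|^2}=\big(1+\lambda\gamma_n(1-\|X_n\|^2)\big)^2+\lambda^2\gamma_n^2\to1.$$
This forces $\gamma_n$ to be bounded, and then to vanish, a contradiction.

*Now suppose that (A1) holds.* Take one player with $u(x)=-\sqrt{1+x^2}$ on $\mathbb R$. The function $E(y)=\sqrt{1+y^2}-1$ satisfies $\dot E=-y^2/(1+y^2)$, so it is a global energy function for $\mathcal S=\{0\}$.

If $X_n\to0$ at some scale, then $v(X_n)\to0$. The sums $\sum_{n\in I_k}\gamma_n$ over the unscaled windows are bounded, so (RRM) gives
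$$\gamma_ne_n\to0\qquad\text{and}\qquad\sum_{n\in I_k}\gamma_ne_n\to0. \tag{5.1}$$
In each remaining case we choose errors that violate (5.1) almost surely.

- If (A2) fails, take $U_n=0$ and $b_n=B_n$.

- If (A3) fails, take $b_n=0$ and put $p_n=\min\{1,(\gamma_n\sigma_n)^q\}$. Let the $U_n$ be independent, equal to $\pm1/\gamma_n$ with probability $p_n/2$ each, and zero otherwise. Then (3.1) holds and $\sum_np_n=\infty$. By the second Borel–Cantelli lemma, $|\gamma_nU_n|=1$ infinitely often.

- If (A4) fails for some $c$, take $b_n=0$ and $U_n=\sigma_n\xi_n/m$. Here the $\xi_n$ are independent standard Gaussians and $m=(\mathbb E|\xi_1|^q)^{1/q}$. The window sums are independent centered Gaussians with variances $V_k/m^2$. There is $c_0>0$ with $\mathbb P(|\xi_1|>s)\ge c_0e^{-s^2}$ for all $s\geq0$. So the $k$-th sum exceeds $\sqrt c/m$ in absolute value with probability at least $c_0e^{-c/V_k}$. By the second Borel–Cantelli lemma, this happens infinitely often. ∎

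**Proof of Corollary 1.** For (a), take $E=F_{x^*}$. It is Lipschitz because $\mathcal X$ is compact, and $\dot E=\langle v(x),x-x^*\rangle$ with $x=Q(y)$. On $\{E>a\}$, the point $x$ stays away from $x^*$. On $\{E<E_+\}$, it stays within $\sqrt{2E_+/K}$ of $x^*$. Compactness gives the required negative bound on $\dot E$, with $E_+=\infty$ in the global case.

For (b), the same reasoning shows that $E(y)=\sqrt{1+\|y-x^*\|^2}-1$ is a local energy function. For a unit vector $w$,
$$\dot E(x^*+tw)=\frac{t}{\sqrt{1+t^2}}\,\langle v(x^*+tw),w\rangle.$$
Under strict monotonicity, the inner product decreases in $t$. For each $t>0$ it is negative uniformly in $w$. So $E$ is global. ∎

## 6. Equilibrium convergence in potential games

### 6.1. Setting and examples

In this section, $\mathcal X$ is a polytope and the game has a *potential* $\Phi$. This means that $\Phi$ is $C^2$ near $\mathcal X$ and that $v(x)-\nabla\Phi(x)$ is orthogonal to $\mathcal X-\mathcal X$ for all $x\in\mathcal X$. In a finite potential game, $\Phi$ is multilinear.

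Let $\mathcal R$ be the set of *restricted critical points*: those $x$ at which $v(x)$ is orthogonal to all directions of the smallest face containing $x$.

Write $\mathcal X=\{x\in\operatorname{aff}\mathcal X:s_j(x)\ge0,\ j=1,\dots,J\}$, where the $s_j$ are affine and $0\le s_j\le1$ on $\mathcal X$.

**Definition 3.** A regularizer $h$ is *moderate* if $h+C_h\sum_js_j^\alpha$ is concave on $\mathcal X$ for some $C_h>0$ and $\alpha\in(0,1)$.

The function $\sum_js_j^\alpha$ is strongly concave on $\mathcal X$. So every regularizer that is $C^2$ near $\mathcal X$ is moderate, including the Euclidean one. On products of simplices, so is any regularizer that is a sum of one-variable $C^2$ kernels on $(0,1]$ with second derivatives $O(t^{\alpha-2})$. This covers the Gibbs and Tsallis entropies, and players may use different kernels.

### 6.2. Convergence results

**Theorem 4.** *Let $\Phi$ be of class $C^d$, let $h$ be any regularizer, and let the schedule be admissible.*

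*(a) Almost surely, $\Phi(X_n)$ converges and the limit set of $X_n$ is a connected subset of $\mathcal R$.*

*(b) If $\mathcal R$ is finite, then $X_n$ converges almost surely to a critical point of the game. In finite games, $\mathcal R$ is finite for Lebesgue-almost every potential.*

*(c) Let $\mathcal S$ be nonempty and compact, with $\Phi=\Phi_*$ on $\mathcal S$. Suppose that $\mathcal S$ has a compact neighborhood $\mathcal U$ in $\mathcal X$ with $\Phi<\Phi_*$ on $\mathcal U\setminus\mathcal S$ and $\mathcal R\cap\mathcal U\subseteq\mathcal S$. Then $\mathcal S$ is uniformly attracting.*

Part (c) lets us apply Theorem 2 to nonconvex sets of local maximizers without constructing an energy function.

If $\mathcal R$ is infinite, admissibility does not imply pointwise convergence, as the case $v=0$ shows. The next result removes genericity under a stronger condition on the schedule.

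**Theorem 5.** *Let $\Phi$ be real-analytic near $\mathcal X$, and let $h$ be moderate. Suppose that $\mathbb E[\|U_n\|^2\mid\mathcal F_n]\le\nu_n^2$ and that, for some $\varepsilon>0$,*
$$\sum_n\tau_n^{1+\varepsilon}\big[\gamma_nB_n^2+\gamma_n^2(1+\nu_n^2)\big]<\infty. \tag{6.1}$$
*Then, from every initialization, $X_n$ converges almost surely to a single critical point of the game.*

For power laws with $\nu_n=O(n^{\ell_\nu})$ and $\ell_\nu\ge0$, condition (6.1) holds if $\ell_\gamma+\ell_b>1$ and $3\ell_\gamma>2+2\ell_\nu$. The bounds in Section 3.2 then give the following.

**Corollary 2.** *In every finite potential game, (RRM) with a moderate regularizer converges almost surely to a single Nash equilibrium in each of these cases:*

- *unbiased feedback with bounded variance, and $2/3<\ell_\gamma\le1$;*
- *importance-weighted bandit feedback, with $\ell_\gamma\le1$ and $1-\ell_\gamma<\ell_\delta<3\ell_\gamma-2$.*

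The second range contains the whole range allowed for EXP3 in [16, Theorems 2–3].

For comparison, [16, Corollary 2] gives convergence to a component of critical points, assuming subcoercivity and an interior-valued mirror map. Héliou et al. [10] treat exponential weights in generic potential games.

The closest result is that of Anagnostides et al. [3]. They prove convergence to a critical point for analytic objectives on polytopes, in continuous time, without noise, and with Euclidean regularization. They also show that $C^\infty$ smoothness is insufficient. Chen et al. [7] study iterate convergence of deterministic Bregman methods.

For unconstrained stochastic gradient methods, Łojasiewicz arguments appear in [8, 21, 23]. The exponent $2/3$ in Corollary 2 matches that of [21], whose use of time windows we follow.

### 6.3. Technical proofs

Consider an orbit $x(t)=Q^Z(y(t))$ of the mean dynamics on a face $Z$. It is Lipschitz. Applying (2.2) to $Q^Z$ gives
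$$\tfrac{d}{dt}\Phi(x(t))=\langle\dot y,\dot x\rangle\ge K\|\dot x\|^2\qquad\text{for almost every }t. \tag{6.2}$$

**Proof of Theorem 4.** The space $\mathcal M$ is compact. Let $\Lambda$ be the set of $P\in\mathcal M$ for which $\Phi(\pi(\Psi_tP))$ is constant on $\mathbb R$. This set is compact and invariant.

If $P=Q^Z(y+\cdot\,)\in\Lambda$, then (6.2) shows that $\pi(\Psi_tP)$ is a constant $x$. So $Q^Z(y+tv(x))=x$ for all $t\in\mathbb R$. Letting $t\to\pm\infty$ in (2.1) on $Z$ gives $v(x)\perp Z-x$. Thus $\pi(\Lambda)\subseteq\mathcal R$.

(a) The potential may be constant on part of an orbit, so we use the continuous function
$$H(P)=\tfrac12\int_{\mathbb R}e^{-|t|}\,\Phi(\pi(\Psi_tP))\,dt.$$
By (6.2), $H$ is strictly increasing along orbits outside $\Lambda$. On $\Lambda$, it equals $\Phi\circ\pi$ and is constant along orbits. By Sard's theorem on each face, $H(\Lambda)\subseteq\Phi(\mathcal R)$ has empty interior.

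Under these hypotheses, every ICT set lies in $\Lambda$ and $H$ is constant on it [4, Proposition 6.4]. Now apply Theorem 1.

(b) The first claim follows from (a) and Lemma 1. In a finite game, adding $\langle w,x\rangle$ to $\Phi$ gives another finite potential. By Sard's theorem, for almost every $w$, its restriction to the affine hull of each face has only nondegenerate critical points. Each face then contains finitely many of them. Fubini's theorem completes the proof.

(c) Choose $a>0$ so that $\Phi<\Phi_*-a$ on the boundary of $\mathcal U$ in $\mathcal X$. By (6.2), the compact set
$$\mathcal N=\{P\in\mathcal M:\pi(P)\in\mathcal U,\ \Phi(\pi(P))\ge\Phi_*-a\}$$
is forward invariant. For $P\in\mathcal N$, the function $\Phi\circ\pi$ is constant on the $\omega$-limit set of $P$. That set therefore lies in $\Lambda\cap\mathcal N$ and projects into $\mathcal S$.

So $\Phi(\pi(\Psi_tP))\uparrow\Phi_*$, uniformly on $\mathcal N$ by Dini's theorem. Hence $\operatorname{dist}(\pi(\Psi_tP),\mathcal S)\to0$ uniformly on $\mathcal N$. Finally, $Q_y\in\mathcal N$ whenever $\rho_{\mathcal S}(y)$ is small enough. ∎

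Theorem 5 rests on two lemmas, both under its hypotheses. The first is a Łojasiewicz inequality that holds up to the boundary. Its proof generalizes Akin's substitution $x=z^2$ [2].

**Lemma 3.** *For every $\Phi_*\in\mathbb R$ there are $\kappa>0$, $\varepsilon_0\in(0,1]$ and $\theta\in[1/2,1)$ such that every orbit $x(t)=Q(y(t))$ of (MD) satisfies*
$$\tfrac{d}{dt}\Phi(x(t))\ge\kappa\,|\Phi(x(t))-\Phi_*|^{2\theta}$$
*for almost every $t$ with $|\Phi(x(t))-\Phi_*|\le\varepsilon_0$. The same then holds for any larger $\theta<1$.*

**Proof.** Let $s_j'$ be the linear part of $s_j$. Let $T_x$ be the space of $w\in\operatorname{span}(\mathcal X-\mathcal X)$ such that $s_j'(w)=0$ whenever $s_j(x)=0$. Define
$$\|w\|_x^2=\sum_{j:\,s_j(x)>0}\frac{s_j'(w)^2}{s_j(x)^{2-\alpha}},\qquad m(x)=\max\{\langle v(x),w\rangle:w\in T_x,\ \|w\|_x\le1\}.$$
Since $\mathcal X$ is bounded, $\|\cdot\|_x$ is a norm on $T_x$.

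*Step 1: $\frac d{dt}\Phi(x(t))\ge m(x(t))^2/(4C_h)$ almost everywhere.* Fix a time at which $x(\cdot)$ is differentiable, with state $y$ and $x=Q(y)$. Let $w$ attain $m=m(x)$. For small $a\ge0$, we have $x\pm aw\in\mathcal X$. By (2.1) at $x-aw$, Definition 3 and a Taylor expansion of the $s_j^\alpha$,
$$h(x+aw)-h(x)-a\langle y,w\rangle\le h(x+aw)+h(x-aw)-2h(x)\le C_ha^2.$$
Use the convexity of $h^*$, and test its definition at $x+aw$. For $s>0$ this gives
$$s\langle v(x),Q(y+sv(x))\rangle\ge h^*(y+sv(x))-h^*(y)\ge s\langle v(x),x\rangle+sam-C_ha^2.$$
For small $s$, choose $a=sm/(2C_h)$. Then
$$\langle v(x),Q(y+sv(x))-x\rangle\ge sm^2/(4C_h).$$
Since $Q$ is Lipschitz, $Q(y+sv(x))=x+s\dot x+o(s)$. The claim follows.

*Step 2: a lower bound on $m$.* Let $p_1,\dots,p_N$ be the vertices of $\mathcal X$, and fix an integer $r\ge1/\alpha$. The set $\Sigma=\{z\in\mathbb R^N:\sum_az_a^{2r}=1\}$ is a compact analytic manifold. The map $x(z)=\sum_az_a^{2r}p_a$ sends it onto $\mathcal X$.

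Apply the Łojasiewicz gradient inequality [14] to the analytic function $f(z)=\Phi(x(z))$, on a finite cover of $f^{-1}(\Phi_*)$. We obtain $\theta\in[1/2,1)$ and $\varepsilon_0\in(0,1]$ such that
$$\|\operatorname{grad}f(z)\|\ge c\,|f(z)-\Phi_*|^\theta\qquad\text{whenever }|f(z)-\Phi_*|\le\varepsilon_0.$$

Let $\xi$ be a unit tangent vector to $\Sigma$ at $z$, and write $x=x(z)$. The image of $\xi$ is $w=2r\sum_az_a^{2r-1}\xi_ap_a$, whose coefficients sum to zero. Since $z_a^{2r}s_j(p_a)\le s_j(x)$ and $0\le s_j(p_a)\le1$,
$$|s_j'(w)|\le2r\sum_a|z_a|^{2r-1}s_j(p_a)\,|\xi_a|\le2r\sqrt N\,s_j(x)^{1-1/(2r)}.$$
So $w\in T_x$, and $\|w\|_x\le2r\sqrt{NJ}$ because $\alpha\ge1/r$. Hence $\|\operatorname{grad}f(z)\|\le2r\sqrt{NJ}\,m(x)$. Combine this with Step 1. ∎

The second difficulty is that $Q$ need not be differentiable. A dual perturbation can then change $\Phi\circ Q$ to first order even when the action is at rest. We address this by averaging along the flow, a device suggested by the forward–backward envelope of [19]. Put
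$$\bar\Phi(y)=\int_0^1\Phi(Q(\psi_t(y)))\,dt,\qquad D(y)=\max_{0\le t\le1}\|Q(\psi_t(y))-Q(y)\|.$$

**Lemma 4.** *For all $y,w\in\mathbb R^d$, we have $|\bar\Phi(y+w)-\bar\Phi(y)|\le C\,(D(y)+\|w\|)\,\|w\|$.*

**Proof.** Put $p=Q(y)$ and $R(x)=\Phi(x)-\langle\nabla\Phi(x),x-p\rangle$. Along any orbit, $\dot F_p=\langle v(x),x-p\rangle=\langle\nabla\Phi(x),x-p\rangle$. Therefore, for every $y'$,
$$\bar\Phi(y')=F_p(\psi_1(y'))-F_p(y')+\int_0^1R(Q(\psi_t(y')))\,dt. \tag{6.3}$$
We have $\nabla F_p=Q-p$ and $\nabla R(x)=-\nabla^2\Phi(x)(x-p)$.

For $t\in[0,1]$, the points $\psi_t(y)$ and $\psi_t(y+w)$ are within $e^{L/K}\|w\|$ of each other. On the segment between them, $\|\nabla F_p\|\le C(D(y)+\|w\|)$. The same bound holds for $\|\nabla R\|$ on the segment between their images under $Q$. Apply the mean value theorem to each term of (6.3), comparing $y'=y+w$ with $y'=y$. ∎

**Proof of Theorem 5.**

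*Step 1: the errors.* Condition (6.1) gives $\gamma_n\to0$. By Doob's inequality and Cauchy–Schwarz,
$$\mathbb E\Delta_k^2\le C\sum_{n\in I_k}\big[\gamma_nB_n^2+\gamma_n^2(1+\nu_n^2)\big].$$
Hence $\sum_kk^{1+\varepsilon}\Delta_k^2<\infty$ almost surely. Fix such a sample path, and put $\eta_k=\Delta(k,1)$. For large $k$, we have $\eta_k\le\Delta_{k-1}+\Delta_k+\Delta_{k+1}$. Therefore
$$\sum_k\eta_k<\infty,\qquad\sum_{j\ge k}\eta_j^2=O(k^{-1-\varepsilon}). \tag{6.4}$$

*Step 2: approximate ascent.* Put $y_k=Y(k)$, $x_k(t)=Q(\psi_t(y_k))$ and $f_k(t)=\Phi(x_k(t))$. By (6.2), each $f_k$ is nondecreasing. Define
$$g_k=\bar\Phi(\psi_1(y_k))-\bar\Phi(y_k)=\int_0^2\min\{t,2-t\}\,\dot f_k(t)\,dt\ \ge\ \frac12\int_{1/2}^{3/2}\dot f_k(t)\,dt. \tag{6.5}$$
By (6.2) and Cauchy–Schwarz, the length of $x_k$ on $[1/2,3/2]$ is at most $\sqrt{2g_k/K}$.

Lemma 1 gives $\|y_{k+1}-\psi_1(y_k)\|\le C\eta_k$. Hence $\|x_{k+1}(t)-x_k(t+1)\|\le C\eta_k$ for $t\in[0,1]$. Treating $[0,1/2]$ and $[1/2,1]$ separately, we obtain
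$$D(y_{k+1})\le C\big(\sqrt{g_k}+\sqrt{g_{k+1}}+\eta_k\big). \tag{6.6}$$
Apply Lemma 4 at $y_{k+1}$ with $w=\psi_1(y_k)-y_{k+1}$, and use Young's inequality. For some constant $C'$,
$$\bar\Phi(y_{k+1})\ge\bar\Phi(y_k)+\tfrac34g_k-\tfrac14g_{k+1}-C'\eta_k^2.$$

Set $r_k=C'\sum_{j\ge k}\eta_j^2$ and $W_k=\bar\Phi(y_k)+g_k/4-r_k$. Then $W_{k+1}\ge W_k+g_k/2$. The sequence $W_k$ is bounded, so it increases to a limit $\Phi_*$. It follows that $g_k\to0$ and $\bar\Phi(y_k)\to\Phi_*$. The gaps $a_k=\Phi_*-W_k\ge0$ satisfy
$$a_k-a_{k+1}\ge g_k/2. \tag{6.7}$$

*Step 3: bounding the gap.* Apply Lemma 3 at $\Phi_*$, increasing $\theta$ if needed so that $\theta(1+\varepsilon)>1$. By (6.4), $\sum_kr_k^\theta<\infty$.

Monotonicity of $f_k$ and (6.5) give
$$\bar\Phi(y_k)\le f_k(1)\le\bar\Phi(y_k)+g_k,\qquad 0\le f_k(1)-f_k(1/2)\le2g_k.$$
Thus $f_k\to\Phi_*$ uniformly on $[1/2,1]$. On this interval, $\Phi_*-f_k\ge\Phi_*-f_k(1)$. For large $k$, Lemma 3 and (6.5) therefore yield
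$$g_k\ge\tfrac\kappa4\,(\Phi_*-f_k(1))_+^{2\theta}.$$
Since $a_k\le(\Phi_*-f_k(1))_++g_k+r_k$ and $\theta\ge1/2$, we conclude that
$$a_k^\theta\le C\big(\sqrt{g_k}+r_k^\theta\big)\qquad\text{for large }k. \tag{6.8}$$

*Step 4: summation.* If $g_k>0$, then $a_k>0$. For large $k$, concavity, (6.7) and (6.8) give
$$a_k^{1-\theta}-a_{k+1}^{1-\theta}\ge\frac{(1-\theta)g_k}{2a_k^\theta}\ge\frac{c\,g_k}{\sqrt{g_k}+r_k^\theta}\ge c\big(\sqrt{g_k}-r_k^\theta\big).$$
The outer inequality also holds if $g_k=0$. Summing gives $\sum_k\sqrt{g_k}<\infty$. By (6.4) and (6.6), $\sum_kD(y_k)<\infty$.

Finally, Lemma 1 gives
$$\max_{0\le t\le1}\|Q(Y(k+t))-Q(Y(k))\|\le D(y_k)+C\eta_k,$$
and the right side is summable. So $X_n$ converges. Its limit is critical by Lemma 1. ∎

## 7. Concluding remarks

For $1<q<\infty$, Theorems 2 and 3 identify all schedules under which an energy function guarantees stochastic attraction. This exactness concerns the whole class of games and of errors satisfying (3.1). A particular algorithm or set may tolerate more, as the coherent sets of [16] do.

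Three questions remain. We do not know whether Theorem 5 holds for every regularizer, or for unbiased feedback with $1/2<\ell_\gamma\le2/3$. On curved action sets, Theorem 1 can be coarse: for Euclidean projection onto a ball, every boundary point gives a rest point of $\Psi$, so a finer description is needed. Finally, it would be useful to relate the attractors of $\Psi$ to the payoff-based stability criteria of Abbadi et al. [1].

## Appendix A. A maximal inequality

The following is a martingale form of the Fuk–Nagaev inequality [9]. We include the standard proof.

**Lemma A.1.** *Let $\xi_1,\dots,\xi_m$ be martingale differences in $\mathbb R^d$, and let $N$ be the largest norm of their partial sums. Let $\mathbb E_j$ denote conditional expectation given the past of $\xi_j$. Suppose that $1<q<\infty$ and $\sum_j\mathbb E_j\|\xi_j\|^q\le A$. If $q>2$, suppose also that $\sum_j\mathbb E_j\|\xi_j\|^2\le V$. Here $A$ and $V$ are constants. Then*
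$$\mathbb P(N>\varepsilon)\le CA/\varepsilon^q+C\exp(-c\varepsilon^2/V),$$
*where $C,c$ depend only on $q$ and $d$, and the second term is absent if $q\le2$. If instead $\|\xi_j\|\le c_j$ for constants with $\sum_jc_j^2\le V$, the bound holds without the first term.*

**Proof.** By working coordinatewise and changing signs, it suffices to bound the maximum of a real martingale. The bounded case is the maximal Azuma–Hoeffding inequality. For $q\le2$, use the Burkholder–Davis–Gundy inequality and $(\sum_j\xi_j^2)^{q/2}\le\sum_j|\xi_j|^q$.

Let $q>2$ and $u=\varepsilon/2$. We may assume $V>0$ and $0<A<u^q$. The probability that some $\xi_j$ exceeds $u$ is at most $A/u^q$. For $t>0$ and $x\le u$,
$$e^{tx}\le1+tx+\tfrac12e^qt^2x^2+e^{tu}|x|^q/u^q.$$
For $tx\le q$, this follows from Taylor's theorem. For $tx>q$, it holds because $e^{tx}/x^q$ is increasing on $[q/t,\infty)$.

The variables $\xi_j'=\min\{\xi_j,u\}$ satisfy $\mathbb E_j\xi_j'\le0$ and $|\xi_j'|\le|\xi_j|$. The maximal inequality for nonnegative supermartingales therefore gives
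$$\mathbb P\Big(\max_k\sum_{j\le k}\xi_j'>\varepsilon\Big)\le\exp\big(-t\varepsilon+\tfrac12e^qt^2V+e^{tu}A/u^q\big).$$
Choose $t=\min\{\varepsilon/(e^qV),\ u^{-1}\log(u^q/A)\}$. The right side is then at most
$$e^{1-tu}\le e\big[\exp(-\varepsilon^2/(2e^qV))+A/u^q\big].\qquad∎$$
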